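\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Exact Negativity and Extensive Bell Pair Extraction in the\\[2pt] Driven Quantum Symmetric Simple Exclusion Process}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
The steady state of the open quantum symmetric simple exclusion process (QSSEP) is known to have a volume law mutual information. Since the state is mixed, this does not show that it is entangled. We compute its logarithmic negativity exactly at leading order in the system size, for any two unions of intervals and any reservoir densities. It is extensive for every non-zero bias. We then show that, when the bias is large enough, a single copy of the steady state yields a number of Bell pairs proportional to the length of the chain. This holds across every cut if one reservoir is empty or full. For the two halves of a half filled chain it holds above an exactly determined bias $0.499<\delta_c<0.5$, which is sharp for the type of protocol we use. Both results come from an extension of the variational principle of Bernard and Hruza to complex and matrix valued spectral parameters.
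}

\tableofcontents

\section{Introduction}

In quantum information theory, a state $\rho$ shared by two parties $A$ and $B$ is entangled if it cannot be prepared by local operations and classical communication (LOCC). For mixed states the mutual information does not decide this, because shared random bits already make it large. A computable test is the logarithmic negativity \cite{Vidal,Plenio},
\[
\cE(A:B)=\log\|\rho^{T_B}\|_1 ,
\]
where $T_B$ is the partial transposition. It vanishes on unentangled states and does not increase under LOCC. A more demanding test is whether LOCC can convert $\rho$ into Bell pairs \cite{BBPSSW,BDSW}.

In thermal states of local Hamiltonians the negativity obeys an area law \cite{Sherman}. A current changes this. For ballistic free fermions, exact results are known in a homogeneous chain \cite{Eisler} and in the presence of a scatterer, which entangles mirror image regions extensively \cite{Fraenkel}.

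For diffusive systems, Gullans and Huse \cite{Gullans} studied a driven non-interacting random circuit. They evaluated numerically two bounds on $\cE$. The upper one, the fermionic negativity, was extensive for every density difference $\delta\neq0$ between the reservoirs. The lower one vanished up to $\delta=0.5$. They noted that this might signal a transition, but expected $\cE$ to follow the upper bound.

The open QSSEP \cite{BJ} is a solvable model of the same regime. Bernard and Hruza \cite{BH} found the spectra of the sub-blocks of its two-point function, and deduced an exact volume law for the mutual information. Later work developed their method \cite{BH2} and obtained the growth of the entanglement entropy from pure initial states \cite{BPS,McCulloch}. To our knowledge, no measure of mixed state entanglement has been computed exactly for the driven steady state.

We obtain the volume law coefficient of $\cE$ in QSSEP for arbitrary regions. It is positive for all $\delta\neq 0$, as Gullans and Huse expected in their model. We then prove that the entanglement can be extracted as Bell pairs at a positive rate per site when the bias is large enough. This requires a new spectrum, that of the canonical correlations between the two regions, which we also determine.

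Several ingredients come from earlier work. Our starting point is the large size limit of the moments of QSSEP \cite{BJ2,Biane,HB,BH2}, which we take from the literature, as in \cite{BH}. Our determinant formula for the negativity is a form of the twisted characteristic polynomial of Matsuda and Gong \cite{Matsuda}. The elementary step of our protocol is the projection used for electron-hole entanglement at a scatterer, where it gives a critical temperature \cite{Beenakker}.

\section{Results on negativity and distillation in QSSEP}\label{sec:results}

The model consists of spinless fermions on $N$ sites, evolving by
\begin{equation}
\rho_{t+dt}=e^{-idH_t}\rho_t e^{idH_t}+\mathcal L_{\rm bdry}(\rho_t)dt,\qquad
dH_t=\sum_{j=1}^{N-1}c_{j+1}^\dagger c_j\,dW_t^j+{\rm h.c.}
\end{equation}
The $W^j$ are independent complex Brownian motions. The Lindbladian $\mathcal L_{\rm bdry}$ exchanges particles between the end sites and reservoirs of densities $0\le n_a<n_b\le1$. We write $x=i/N$, $\delta=n_b-n_a$ and $n(x)=n_a+\delta x$.

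For each realization of the noise the steady state is Gaussian, and is fixed by $G_{ij}=\Tr(\rho\,c_i^\dagger c_j)$. In law \cite{BJ,BH},
\begin{equation}\label{eq:affine}
G=n_a+\delta\,G^0,\qquad 0\le G^0\le1,
\end{equation}
where $G^0$ corresponds to $(n_a,n_b)=(0,1)$. All entanglement properties below refer to a given realization.

Let $A,B\subset[0,1]$ be non-overlapping finite unions of intervals, of lengths $\ell_A,\ell_B>0$. Put $I=A\cup B$ and $\ell_I=\ell_A+\ell_B$. We denote by $G_I$ the restriction of $G$ to $I$, by $P_A,P_B$ the projectors on the sites of $A,B$, and we set $J=P_B-P_A$. The Fock space of $I$ is factorized by ordering the modes of $A$ before those of $B$. For adjacent intervals, $\cE$ is thus the negativity of the Jordan--Wigner spin chain. The fermionic negativity of \cite{SSR} is denoted by $\cE_f$.

\paragraph{Negativity.}
Cut $[0,1]$ at $0=x_0<\dots<x_m=1$ into the connected components of $A$, of $B$, and of the complement of $I$ (the gaps). Piece $k$ has length $\ell_k=x_k-x_{k-1}$. For $\theta\in(0,\pi)$, give each piece of $I$ the number $z_k=z_A$ or $z_k=z_B$, according to its region, where
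\begin{equation}\label{eq:z}
z_A=\tfrac12(1-e^{-i\theta}),\qquad z_B=\tfrac12(1+e^{i\theta}).
\end{equation}
With $\beta_0=n_a$ and $\beta_m=n_b$, define a function of $\beta_1,\dots,\beta_{m-1}$ by
\begin{equation}\label{eq:W}
W(\beta)=\sum_{k=1}^m\ell_k\log\frac{\delta\,\ell_k}{L_k},\qquad
L_k=\begin{cases}\log\dfrac{z_k-\beta_{k-1}}{z_k-\beta_k}&\text{in }I,\\[8pt] \beta_k-\beta_{k-1}&\text{in a gap.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:neg}
As $N\to\infty$, both $\cE/N$ and $\cE_f/N$ converge in probability and in mean to
\begin{equation}\label{eq:neg}
e(A:B)=\ell_I\log2+\frac1\pi\int_0^\pi d\theta\;\re W(\beta^\theta).
\end{equation}
Here $\beta^\theta$ is the critical point of $W$ obtained by continuing $\beta_k=n(x_k)$ from $z_k+i\infty$ to $z_k$. Moreover, $e(A:B)>0$ for all $A$, $B$ and all $n_a<n_b$.
\end{theorem}

For a single cut, $A=[0,c]$ and $B=[c,1]$, this reads
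\begin{equation}\label{eq:negcut}
e(c)=\frac1\pi\int_0^\pi d\theta\left[c\log\frac{2\delta c}{|L_A|}+(1-c)\log\frac{2\delta(1-c)}{|L_B|}\right],
\end{equation}
with $L_A=\log\frac{z_A-n_a}{z_A-\beta}$ and $L_B=\log\frac{z_B-\beta}{z_B-n_b}$. The number $\beta$ is the only solution with $\im\beta<\frac12\sin\theta$ of
\begin{equation}\label{eq:match}
(1-c)(z_A-\beta)L_A=c\,(z_B-\beta)L_B .
\end{equation}

The integral can be done when the bias or the regions are small. If $n(x)$ stays away from $0$ and $1$ on $I$, then
\begin{equation}\label{eq:weak}
e(A:B)=\int_A\!dx\int_B\!dy\;\frac{2\delta^2\,(\min(x,y)-xy)}{n(x)n(y)+(1-n(x))(1-n(y))}+O(\delta^3\ell_I^3).
\end{equation}
At half filling this gives $e(c)\simeq\delta^2c^2(1-c)^2$.

\paragraph{Canonical spectrum.}
Suppose now that $0<n_a<n_b<1$, and let $M=G_I(1-G_I)^{-1}$. The singular values $\kappa_j\in[0,1)$ of $M_A^{-1/2}M_{AB}M_B^{-1/2}$ are the canonical correlations of $M$ in the sense of Hotelling \cite{Hotelling}. We set
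\begin{equation}
w_j=\frac{\kappa_j^2}{1-\kappa_j^2},\qquad \nu_N=\frac1N\sum_j\delta_{w_j}.
\end{equation}
The values $w_j>1$ are the ones that will produce Bell pairs. To state the result, define for $\eta\in[0,1)$ and $\chi>1$
\begin{equation}\label{eq:defs}
\begin{gathered}
r=\sqrt{\delta^2+(1-\delta^2)\eta^2},\qquad Q=\frac{\artanh r}{r},\qquad T=\frac{1+\chi\eta}{\chi+\eta},\\
\Lambda=\log(1+\chi\eta)+\frac12\log\frac{1-\delta^2}{1-\eta^2},\qquad \Delta(\eta)=\eta\,QT-\Lambda .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:spec}
The measure $\nu_N$ converges weakly, in probability, to a compactly supported measure $\nu$ of mass $\min(\ell_A,\ell_B)$, determined by Eq.~\eqref{eq:nu} below.

(a) Let $A=[0,c]$ and $B=[c,1]$. With $p=\log\frac{1-n_a}{1-n_b}$, $q=\log\frac{n_b}{n_a}$ and $\mu=\frac{p+q}2$,
\begin{equation}\label{eq:mean}
\int w\,d\nu=\frac{pq}{n_a(1-n_a)\,\mu\sinh\mu}\int_0^c\! e^{\frac{p-q}2x}\sinh(\mu x)\,dx\int_c^1\! e^{\frac{p-q}2y}\sinh(\mu(1-y))\,dy .
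\end{equation}

(b) Let in addition $c=\frac12$ and $n_a+n_b=1$. There is exactly one $\chi_+>1$ for which $\min_\eta\Delta=0$. The upper edge of $\nu$ is $w_+=\chi_+^2-1$. For $\chi>\chi_+$,
\begin{equation}\label{eq:transform}
\int\log\Big(1-\frac{w}{\chi^2-1}\Big)d\nu(w)=\log\frac{\artanh^2\delta}{\artanh^2r-\Lambda^2},
\end{equation}
evaluated at the smallest zero $\eta$ of $\Delta$. The edge $w_+$ increases strictly with $\delta$, and equals $1$ at a bias
\begin{equation}
0.499<\delta_c<0.5 .
\end{equation}
\end{theorem}

\paragraph{Bell pairs.}
We say that the distillable entanglement is \emph{extensive} if the following holds for some $\varrho>0$, with probability tending to one. An LOCC protocol, which may depend on $G$, maps one copy of the state on $I$ to $\lfloor\varrho N\rfloor$ Bell pairs, with an error that vanishes in trace norm as $N\to\infty$.

\begin{theorem}\label{thm:bell}
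The distillable entanglement between $A$ and $B$ is extensive in each of these cases:
\begin{enumerate}
\item[(i)] $0<n_a<n_b<1$ and $\nu((1,\infty))>0$;
\item[(ii)] $A=[0,c]$, $B=[c,1]$ with any $0<c<1$, and $n_a=0$ or $n_b=1$;
\item[(iii)] $A=[0,\frac12]$, $B=[\frac12,1]$, $n_a<\frac{1-\delta_c}2$ and $n_b>\frac{1+\delta_c}2$. This includes all $n_a\le\frac14$, $n_b\ge\frac34$.
\end{enumerate}
It remains extensive if intervals of small enough total length are removed from $A$ and $B$. In particular the two regions can be separated by a macroscopic gap.
\end{theorem}

Three remarks are in order. Firstly, Theorem~\ref{thm:bell} does not follow from the entropies of \cite{BH} through the hashing inequality \cite{Devetak}, which guarantees $S_B-S_{A\cup B}$ units of distillable entanglement. This quantity is never positive at order $N$ (appendix~\ref{app:coh}). Secondly, $\delta_c$ is the exact threshold for the class of protocols described in section~\ref{sec:bell}. We do not decide what general LOCC protocols can do below it. Thirdly, $\delta_c$ is close to the bias at which the lower bound of \cite{Gullans} sets in. That bound is also built from pairs of modes, but it concerns another model and we do not claim that the two thresholds coincide.

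\section{Mathematical method}

Besides Eq.~\eqref{eq:affine}, we import one property of the steady state. For step functions $h_1,\dots,h_n$, viewed as diagonal matrices,
\begin{equation}\label{eq:input}
\frac1N\tr(h_1G\cdots h_nG)\longrightarrow\sum_{\pi\in NC(n)}\int g_{\pi^*}(\vec x)\,\delta_\pi(\vec x)\prod_ih_i(x_i)\,d\vec x
\end{equation}
in probability. The sum is over non-crossing partitions, $\delta_\pi$ identifies the points in each block of $\pi$, and $g_{\pi^*}$ is the product of the local free cumulants $g_k$ over the blocks of the Kreweras complement. The limit of the mean is derived in \cite[Sec.~II.B]{HB}. The variance vanishes by the factorization of loop expectation values \cite{BJ,HB,BH2}. The functions $g_n(x_1,\dots,x_n)$ are the joint free cumulants of the variables $y\mapsto n_a+\delta\,\ind_{y<x_i}$ for the Lebesgue measure on $[0,1]$ \cite{BJ2,Biane,HB}.

Give each piece of $I$ a $d\times d$ matrix $Z_k$, let $Z(x)$ be the resulting step function, and consider
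\begin{equation}
\Phi_N(Z)=\frac1N\log\big|\det(Z-G_I\otimes1_d)\big| .
\end{equation}
Let $\mathcal D$ be the set of $Z$ with $\im Z_k:=\frac1{2i}(Z_k-Z_k^\dagger)>0$ for all $k$. When $d=2$ and $0<n_a<n_b<1$, we add to $\mathcal D$ the $Z$ with $\|Z_k-\diag(1,0)\|<\min(n_a,1-n_b)$ for all $k$. In both cases $\mathcal D$ is open and connected.

\begin{proposition}\label{prop}
There is a matrix valued function $b(x)$, of class $C^1$ in $x$ and analytic in $Z\in\mathcal D$, which tends to $n(x)$ as all $Z_k^{-1}\to0$ and solves
\begin{equation}\label{eq:ode}
b''+\ind_{x\in I}\;b'(Z-b)^{-1}b'=0,\qquad b(0)=n_a,\quad b(1)=n_b .
\end{equation}
For $Z\in\mathcal D$, $\Phi_N(Z)$ converges in probability to
\begin{equation}\label{eq:action}
\Phi(Z)=\re\int_0^1\tr\Big[\ind_{x\in I}\log(Z-b)-\log\frac{b'}\delta\Big]dx=\sum_k\ell_k\log\big|\det(\delta\,\ell_kL_k^{-1})\big| .
\end{equation}
Here $L_k$ is the constant value on piece $k$ of $\ell_k(Z-b)^{-1}b'$ in $I$, and of $\ell_kb'$ in a gap. The average of the diagonal $d\times d$ blocks of $(Z-G_I\otimes 1_d)^{-1}$ over a subinterval of $I$ converges to the average of $(Z-b)^{-1}$.
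\end{proposition}

With $\beta_k=b(x_k)$, one has $e^{L_k}=(Z_k-\beta_k)^{-1}(Z_k-\beta_{k-1})$ in $I$. Equation~\eqref{eq:ode} is the Euler--Lagrange equation of the integral in Eq.~\eqref{eq:action}. Hence the sum in Eq.~\eqref{eq:action} is stationary in the $\beta_k$ wherever the $L_k$ are smooth branches of the logarithm. This is so for $d=1$, and for $L_k$ close to a real diagonal matrix, which are the two cases we need.

Two choices of $Z$ give the results of section~\ref{sec:results}. For $d=1$ and the values $Z^\theta$ of Eq.~\eqref{eq:z}, we have at finite $N$, with $|I|$ the number of sites in $I$,
\begin{equation}\label{eq:Ef}
\cE_f=|I|\log2+\frac N\pi\int_0^\pi\Phi_N(Z^\theta)\,d\theta,\qquad|\cE-\cE_f|\le\tfrac12\log2 .
\end{equation}
For $d=2$, let $Z^\omega$ be given by the two projectors $Z_{A,B}=\frac12(1+\sigma_3\cos\omega\mp\sigma_1\sin\omega)$, with $\sigma_i$ the Pauli matrices. Then, for small complex $\omega$,
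\begin{equation}\label{eq:nu}
\int\log|1+w\sin^2\omega|\,d\nu(w)=\Phi(Z^\omega)-\Phi(Z^{\omega=0}).
\end{equation}

\paragraph{Classical and non-classical data.}
For $d=1$ and large $Z$, Proposition~\ref{prop} is the variational principle of \cite{BH}. Its action is the Derrida--Lebowitz--Speer functional of the classical exclusion process \cite{DLS,BBBH}. Thus the negativity, like the mutual information, is fixed by the classical density fluctuations, now continued to complex fugacities. For $d=2$ the matrices $Z_A$ and $Z_B$ do not commute, and the cyclic order of the arguments of $g_n$ enters. The canonical spectrum therefore uses more than the symmetrized cumulants that describe the classical process.

\section{Proofs}

\subsection{The variational formula}

\paragraph{Large $Z$.}
Put $h=Z^{-1}$ on $I$ and $h=0$ elsewhere. For small $h$, the series $(Z-G_I)^{-1}=\sum_nh(Gh)^n$ converges uniformly in $N$, and Eq.~\eqref{eq:input} applies to each of its matrix entries. The averages of the diagonal blocks thus converge to those of a function $a(x)$, which vanishes outside $I$.

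Group the non-crossing partitions by the cumulant that contains the first $G$. Each stretch between two successive elements of this cumulant sums to $a$, and so does the stretch after the last one. This is the usual operator valued moment-cumulant relation \cite{Speicher}, and it gives
\begin{equation}\label{eq:ab}
a=h+h\,b\,a,\qquad b(x)=\sum_{n\ge0}\int g_{n+1}(x,x_1,\dots,x_n)\,a(x_1)\cdots a(x_n)\,d\vec x .
\end{equation}
The series converges because $|g_n|\le(C\delta)^n$ for $n\ge2$, with $C$ a numerical constant. The first relation says that $a=(Z-b)^{-1}$ on $I$.

Let $Y(y)=\delta\int_y^1a$, and let $\mathsf k_n$ denote the free cumulants for the Lebesgue measure, extended to matrices entry by entry. By multilinearity,
\[
b(x)=n_a+\delta\sum_{n\ge0}\mathsf k_{n+1}(\ind_{[0,x]},Y,\dots,Y).
\]
For small $Y$ there is a matrix $\Omega$ near $1$ such that $\int_0^1(\Omega-Y)^{-1}dy=1$. Expand $\int\ind_{[0,x]}(\Omega-Y)^{-1}dy$ in free cumulants, and group the terms by the cumulant that contains $\ind_{[0,x]}$. Each stretch now sums to $\int(\Omega-Y)^{-1}=1$. Therefore
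\[
b(x)=n_a+\delta\int_0^x(\Omega-Y(y))^{-1}dy .
\]
So $b$ is $C^1$, has the stated boundary values, and obeys $((b')^{-1})'=a$. This is Eq.~\eqref{eq:ode}. It implies that $X_k=(Z-b)^{-1}b'$ is constant on each piece of $I$. Hence
\begin{equation}\label{eq:group}
a(x_{k-1}+s)\,a(x_{k-1})^{-1}=e^{sX_k},\qquad 0\le s\le\ell_k,
\end{equation}
where $a$ is evaluated from inside the piece. The two expressions in Eq.~\eqref{eq:action} then agree.

The variation of $\lim\Phi_N$ with $Z$ is $\re\int\tr(a\,dZ)$. The action has the same variation, because it is stationary in $b$. Both equal $\int_I\log|\det Z|+o(1)$ as $h\to0$. This proves the proposition for large $Z$.

\paragraph{Continuation to $\mathcal D$.}
Near each point of $\mathcal D$ there are $\epsilon>0$ and $V\in\{-i,\sigma_3\}$ such that $F=V(Z-G_I)$ has Hermitian part at least $\epsilon$. For $V=\sigma_3$ this follows from $n_a\le G_I\le n_b$. Then $F^{-1}$ has norm at most $1/\epsilon$ and Hermitian part at least $\epsilon/\|F\|^2$. Both bounds pass to averages of diagonal blocks. So the averaged resolvents and their inverses are analytic and locally bounded on $\mathcal D$, uniformly in $N$, in the noise and in the subinterval.

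Vitali's theorem, applied along almost surely convergent subsequences, gives their convergence on $\mathcal D$. We apply it again as the subinterval shrinks to a point, and as this point moves. Thus $a(x)$ extends analytically to $\mathcal D$, is invertible, and is continuous on each closed piece, locally uniformly in $Z$.

Define $b=Z-a^{-1}$ on $I$, and interpolate linearly in the gaps. The left side of Eq.~\eqref{eq:group} keeps its group law in $s$. Its generator $X_k$ is $1/s$ times its logarithm for small $s$, hence analytic. The boundary conditions and the continuity of $b$ and $b'$ are analytic identities, so they persist.

Finally, the $\Phi_N$ are pluriharmonic and locally bounded, so they converge on $\mathcal D$ to a pluriharmonic function. Equation~\eqref{eq:action} extends to the connected set where all $\det L_k\ne0$. This set is all of $\mathcal D$, since otherwise $\Phi$ would not be locally bounded. \qed

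\subsection{The negativity}

\paragraph{Proof of Eq.~\eqref{eq:Ef}.}
In a suitable local basis, $\rho^{T_B}=\frac{1-i}2O_++\frac{1+i}2O_-$, where $O_\pm$ are Gaussian operators whose covariances differ by the sign of the $AB$ block \cite{EZ}. Thus $O_-=\Pi O_+\Pi$, with $\Pi$ the fermion parity of $B$. The fermionic negativity is $\cE_f=\log\|O_+\|_1$. The triangle inequality gives the known bound $\cE\le\cE_f+\frac12\log2$ \cite{Herzog,EEZ}. But the relation can be inverted,
\[
O_+=\tfrac{1+i}2\,\rho^{T_B}+\tfrac{1-i}2\,\Pi\rho^{T_B}\Pi ,
\]
so that also $\cE_f\le\cE+\frac12\log2$.

Let $\gamma=2G_I-1$, and let $\xi_j\in[-1,1]$ be the eigenvalues of $(1+\gamma^2)^{-1}(\gamma J+J\gamma)$. It is known \cite{SSR,EEZ} that
\[
\cE_f=\frac12\log\det\frac{1+\gamma^2}2+\sum_j\log\left[\sqrt{\tfrac{1+\xi_j}2}+\sqrt{\tfrac{1-\xi_j}2}\,\right].
\]
Each term of the sum equals $\frac12\log2+\frac1{2\pi}\int_0^\pi\log(1-\xi_j\cos\theta)\,d\theta$. Moreover,
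\[
1+\gamma^2-(\gamma J+J\gamma)\cos\theta=(\gamma-J\cos\theta)^2+\sin^2\theta .
\]
Hence
\begin{equation}\label{eq:circle}
\cE_f=\frac1\pi\int_0^\pi\log\big|\det(\gamma-J\cos\theta-i\sin\theta)\big|\,d\theta .
\end{equation}
The matrix in the determinant is $2(G_I-Z^\theta)$, which proves Eq.~\eqref{eq:Ef}. Up to conventions, this determinant is the polynomial of \cite{Matsuda}, where $\cE_f$ is expressed through its zeros.

\paragraph{The limit.}
The singular values of the matrix in Eq.~\eqref{eq:circle} lie in $[\sin\theta,2]$. Proposition~\ref{prop} and dominated convergence give Eq.~\eqref{eq:neg}.

For a single cut, Eq.~\eqref{eq:match} is the continuity of $b'$ at $c$. Since $\im a<0$, the number $u=z_A-\beta$ lies in the upper half plane. With $u'=u+\cos\theta$, it is a zero of
\[
F(u)=(1-c)\,u\log\frac{z_A-n_a}u+c\,u'\log\frac{z_B-n_b}{u'} .
\]
For $\theta\ne\frac\pi2$ we have $\im F>0$ on the real axis, and $F\sim-u\log u$ at infinity. The argument of $F$ therefore increases by $\pi$ along the real axis and by $\pi$ along a large half circle, so there is exactly one zero. For $\theta=\frac\pi2$, $F/u$ is affine in $\log u$, with the same conclusion.

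\paragraph{Proof of Eq.~\eqref{eq:weak}.}
If $n(x)$ stays away from $0$ and $1$ on $I$, then $a_0=(z-n(x))^{-1}$ is bounded along the paths $z_k+it$, $t\ge0$, uniformly in $\theta$. For small $\delta\ell_I$, the system $a=\ind_{x\in I}(z-b)^{-1}$, with $b$ as in Eq.~\eqref{eq:ab}, is then a contraction along these paths. By analyticity its solution is the one of Proposition~\ref{prop}. It satisfies $b=n+\int_I g_2a_0+O(\delta^3\ell_I^2)$, where $g_2=\delta^2(\min(x,y)-xy)$. Integrating $d\Phi=\re\int a\,dz$ from $t=\infty$ gives
\[
\Phi=\int_I\log|z-n|-\frac12\re\int_I\!\int_Ig_2(x,y)\,a_0(x)a_0(y)+O(\delta^3\ell_I^3).
\]
Write $m_x=2n(x)-1$ and $\zeta=e^{i\theta}$. Then $a_0=-2\zeta/(1+m_x\zeta)$ on $A$, and $a_0=2\bar\zeta/(1-m_y\bar\zeta)$ on $B$. The angular average of the first term cancels $\ell_I\log2$. The $AA$ and $BB$ terms have no constant Fourier mode. The $AB$ and $BA$ terms together average to $\int_A\int_B4g_2/(1+m_xm_y)$, which is Eq.~\eqref{eq:weak}.

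\paragraph{Positivity.}
Couple each site for a finite time to its own reservoir of density $s$. This keeps the state Gaussian and acts as
\begin{equation}\label{eq:noise}
G\mapsto tG+(1-t)s,\qquad 0<t\le1 .
\end{equation}
It is an LOCC operation. Indeed its Kraus operators have a definite parity, and the string of an odd one in $B$ is the parity of $A$, which $A$ can apply after one message. By Eq.~\eqref{eq:affine}, the new state is a QSSEP steady state with densities $tn_{a,b}+(1-t)s$. For $s=\frac12$ and small $t$, Eq.~\eqref{eq:weak} shows that its coefficient $e$ is positive. Since $\cE$ does not increase under LOCC, the original coefficient is positive too. This completes the proof of Theorem~\ref{thm:neg}. \qed

\subsection{Extraction of Bell pairs}\label{sec:bell}

We use Theorem~\ref{thm:spec}, which is proved in appendices~\ref{app:spec} and~\ref{app:edge}. In the $k$ particle sector, a Gaussian state equals $\det(1-G)\,M^{\wedge k}$, up to a transposition that we absorb in the labelling of the modes. Finding some modes empty therefore replaces $M$ by its restriction to the other modes.

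\paragraph{Four modes.}
Suppose that $A$ and $B$ hold two modes each, and that each finds exactly one particle. The location of this particle is a qubit. We claim that the two qubits are entangled if and only if
\begin{equation}\label{eq:four}
w_1w_2>1 .
\end{equation}
A block diagonal congruence of $M$ acts on the qubits by invertible local filters, which preserve entanglement. So we may take $M_A=M_B=1$ and $M_{AB}=\diag(\kappa_1,\kappa_2)$. In the basis $11,12,21,22$, the unnormalized state has diagonal $(1-\kappa_1^2,1,1,1-\kappa_2^2)$ and the entry $-\kappa_1\kappa_2$ between $12$ and $21$. Its partial transpose has a negative eigenvalue exactly when $\kappa_1^2\kappa_2^2>(1-\kappa_1^2)(1-\kappa_2^2)$. For two qubits this is equivalent to entanglement \cite{HHH96}.

One could isolate two canonical pairs by asking all other modes to be empty, but this succeeds with a probability exponentially small in $N$. We avoid this by finding many independent subsystems of bounded size.

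\paragraph{Independent blocks.}
Assume (i), and write $G$ for $G_I$. There are $\kappa>1/\sqrt2$ and $\varrho_0>0$ such that, with probability tending to one, at least $\varrho_0N$ of the $\kappa_j$ exceed $\kappa$. Choose vectors $u_j$ in $A$ and $v_j$ in $B$ with $u_j^\dagger Mu_l=v_j^\dagger Mv_l=\delta_{jl}$ and $u_j^\dagger Mv_l=\kappa_j\delta_{jl}$. The $u_j-v_j$ with $\kappa_j>\kappa$ span a space $\mathcal V$ of dimension at least $\varrho_0N$, on which
\begin{equation}\label{eq:ratio}
(J\psi)^\dagger M(J\psi)\ge\frac{1+\kappa}{1-\kappa}\;\psi^\dagger M\psi .
\end{equation}

Take a polynomial, of degree $D$, that approximates $\lambda/(1-\lambda)$ within $\epsilon$ on $[n_a,n_b]$. For a unit vector $\psi\in\mathcal V$, let
\[
K=K(\psi)={\rm span}\{PG^jP'\psi:\ 0\le j\le D,\ \ P,P'\in\{P_A,P_B\}\}.
\]
This space is the sum of a subspace of $A$ and a subspace of $B$, and has dimension at most $D'=4(D+1)$. The reduced state on $K$ is Gaussian. Its two-point function is the compression $G_K$, and we set $M^K=G_K(1-G_K)^{-1}$.

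For $j\le D$, $G_K^j$ and $G^j$ agree on $\psi$ and on $J\psi$. Replacing $M$ by $M^K$ thus changes each quadratic form in Eq.~\eqref{eq:ratio} by at most $2\epsilon$. Fix $\kappa'\in(1/\sqrt2,\kappa)$. Since $M\ge n_a/(1-n_a)$, we can choose $\epsilon$ independently of $N$ so that Eq.~\eqref{eq:ratio} holds with $M^K$ and $\kappa'$. For $u=P_A\psi$ and $v=P_B\psi$ this implies
\begin{equation}\label{eq:pair}
|u^\dagger M^Kv|\ge\tfrac12\kappa'\,(u^\dagger M^Ku+v^\dagger M^Kv)\ge\kappa'\sqrt{u^\dagger M^Ku\;v^\dagger M^Kv}.
\end{equation}

Now choose such spaces one after another. Given $K_1,\dots,K_l$, require $K(\psi)$ to be orthogonal to all $K_i$ and all $GK_i$. These are at most $2D'^2l$ linear conditions on $\psi\in\mathcal V$. We therefore obtain at least $\varrho_0N/(2D'^2)$ orthogonal spaces, between which $G$ has no matrix element. The reduced state on their sum is exactly the product of the states on the $K_i$.

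We may also require $K(\psi)$ to vanish on a given set of at most $\varrho_0N/(2D')$ sites. This costs at most $\varrho_0N/2$ more conditions and halves the guaranteed number of blocks. It accounts for the last statement of Theorem~\ref{thm:bell}.

\paragraph{The protocol.}
Group the blocks in pairs. In each pair, $A$ tests whether there is exactly one particle in its two modes $u$ and none in its other modes of these blocks. $B$ does the same with its modes $v$. Both tests succeed with probability at least $(1-n_b)^{2D'}n_a^2$, independently for different pairs.

The resulting qubits are made of even operators, so those of different pairs form an ordinary tensor product. By Eqs.~\eqref{eq:four} and \eqref{eq:pair}, each two-qubit state is entangled. These states lie in a compact set of entangled states that depends only on $n_a$, $n_b$ and $\kappa'$.

Local filtering brings any entangled two-qubit state, with positive probability, to a Bell state fidelity above $\frac12$ \cite{HHH97}. By compactness, the probability and the excess fidelity are bounded below uniformly. After twirling and adding noise, all the surviving pairs are in the same Werner state of fidelity above $\frac12$. By the law of large numbers there are at least a constant times $N$ of them. Recurrence followed by hashing \cite{BBPSSW,BDSW} converts them into Bell pairs at a positive rate, with vanishing error. This proves (i).

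\paragraph{Cases (ii) and (iii).}
The map \eqref{eq:noise} can replace $[n_a,n_b]$ by any subinterval. In case (iii), choose a symmetric one of length in $(\delta_c,1)$. Then $w_+>1$ and (i) applies.

If $n_a=0$, choose a subinterval with a fixed upper end below $1$ and let its lower end tend to $0$. Then $q\to\infty$ and $p$ has a positive limit. The right side of Eq.~\eqref{eq:mean} grows as a positive constant times $e^{(1-c)q}/q$. Once it exceeds the mass of $\nu$, we have $\nu((1,\infty))>0$. The case $n_b=1$ is the same, since Eq.~\eqref{eq:mean} is invariant under $(n_a,n_b,c)\to(1-n_b,1-n_a,1-c)$. \qed

\paragraph{Sharpness of the threshold.}
Consider any protocol built from local changes of single particle basis, occupation measurements and discarding of modes, which ends with independent four-mode states projected on qubits as above. The number $N_>$ of $w_j>1$ is the number of negative eigenvalues of $(3+2\sqrt2)M-JMJ$. It is unchanged under $M\to M^{-1}$ and under local changes of basis.

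Finding a mode empty restricts $M$, and finding it occupied restricts $M^{-1}$. Discarding a mode amounts to adding its projector to $M$ and then restricting the inverse. None of these steps increases $N_>$. By Eq.~\eqref{eq:four}, the protocol gives at most $N_>$ entangled pairs. In the setting of Theorem~\ref{thm:spec}(b), $N_>=o(N)$ for $\delta<\delta_c$.

\section{Conclusion}

The volume law of the driven QSSEP extends from the mutual information to entanglement. The negativity between any two macroscopic regions is extensive as soon as a current flows, with the coefficient given by Eq.~\eqref{eq:neg}. At large enough bias, one copy of the steady state gives extensively many Bell pairs.

Equation~\eqref{eq:Ef} holds for every number conserving Gaussian state, and the construction of section~\ref{sec:bell} for every such state whose occupation numbers stay away from $0$ and $1$. They can therefore be applied to the random circuit and to the Anderson model of \cite{Gullans}, once the corresponding spectra are controlled.

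Three questions are not answered here. We have not optimized the yield $\varrho$, for which $e/\log2$ is an upper bound \cite{Vidal}. We have not determined the threshold for unrestricted LOCC, which for the half filled chain is at most $\delta_c$. Finally, the protocol uses the matrix $G$ of the realization, and it would be useful to know how much of the noise history the two parties need.

\appendix

\section{Derivation of the canonical spectrum}\label{app:spec}

\paragraph{Proof of Eq.~\eqref{eq:nu}.}
For real $\omega$, $Z=Z^\omega$ is a projector and
\[
Z-G_I=(1-G_I)\,[\,Z-M(1-Z)\,].
\]
The bracket is the identity on the range of $Z$. Its determinant is therefore that of $-M\otimes1_2$ compressed to the kernel of $Z$. The unit vectors spanning $\ker Z_A$ and $\ker Z_B$ have overlap $\cos\omega$, so the compression is $-M$ with its off-diagonal blocks multiplied by $\cos\omega$. Its determinant is $\pm\det M_A\det M_B\prod_j(1-\kappa_j^2\cos^2\omega)$. Hence
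\[
\frac{\det(Z^\omega-G_I)}{\det(Z^{\omega=0}-G_I)}=\prod_j(1+w_j\sin^2\omega),
\]
and this extends to complex $\omega$. The $w_j$ are uniformly bounded, because the spectrum of $M$ lies in a fixed compact subset of $(0,\infty)$. Proposition~\ref{prop} fixes all the moments of any limit point of $\nu_N$. This proves the convergence and Eq.~\eqref{eq:nu}.

\paragraph{Linearization.}
From now on $I=[0,1]$. For a constant scalar $z$, the solution of Eq.~\eqref{eq:ode} is
\begin{equation}\label{eq:scalar}
z-b(x)=(z-n_a)\Big(\frac{z-n_b}{z-n_a}\Big)^x .
\end{equation}
At $Z=\diag(1,0)$ we thus have $Z-b=\diag(U_1,U_2)$, with $U_1=(1-n_a)e^{-px}$ and $U_2=-n_ae^{qx}$. Set $(l_1,l_2)=(p,-q)$. A perturbation $\dot Z$ induces a perturbation $\dot b$ with
\begin{equation}\label{eq:jacobi}
(\partial_x+l_i)(\partial_x+l_j)\,\dot b_{ij}=l_il_j\,\dot Z_{ij},\qquad\dot b(0)=\dot b(1)=0 .
\end{equation}
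These Dirichlet problems are invertible since the $l_i$ are real. By the implicit function theorem, Eq.~\eqref{eq:ode} has a unique solution near this one when $Z$ is near $\diag(1,0)$.

\paragraph{Proof of Eq.~\eqref{eq:mean}.}
Let $R_z=(z-G)^{-1}$, so that $M=R_1-1$ and $M^{-1}=-R_0-1$. In the canonical basis one checks that
\[
\sum_jw_j=-\tr(P_AMP_BM^{-1})=\tr(P_AR_1P_BR_0).
\]
Take $\dot Z_{12}=\ind_{x\in B}$, with the other entries zero. The $12$ entry of the resolvent changes by $-R_1P_BR_0$. On $A$, that of $(Z-b)^{-1}$ changes by $\dot b_{12}/(U_1U_2)$. Hence $\int w\,d\nu=-\int_A\dot b_{12}/(U_1U_2)$. For $x<c$, Eq.~\eqref{eq:jacobi} gives
\[
\dot b_{12}(x)=pq\int_c^1e^{\frac{p-q}2(y-x)}\;\frac{\sinh(\mu x)\sinh(\mu(1-y))}{\mu\sinh\mu}\,dy ,
\]
and Eq.~\eqref{eq:mean} follows.

\paragraph{The symmetric chain.}
Let $c=\frac12$ and $n_{a,b}=\frac12(1\mp\delta)$. Take $\omega=iv$ with $v>0$ small, and $\chi=\coth v$. Then $\sin^2\omega=-1/(\chi^2-1)$, and $Z_{A,B}=\frac12(1+\Sigma_\mp)$ with $\Sigma_\pm=\sigma_3\cosh v\pm i\sigma_1\sinh v$. The problem \eqref{eq:ode} is invariant under
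\[
b\to b^T,\qquad b\to\sigma_3\bar b\,\sigma_3,\qquad b(x)\to1-\sigma_1b(1-x)\sigma_1 .
\]
So is its solution at $v=0$, and hence, by local uniqueness, its solution at small $v$. This forces $2b(\frac12)-1=\tau\sigma_3$ with $\tau$ real. At $v=0$, $\tau=1-\sqrt{1-\delta^2}$. We obtain
\[
e^{L_B}=(\Sigma_+-\delta)^{-1}(\Sigma_+-\tau\sigma_3),\qquad L_A=-\sigma_1L_B\sigma_1 .
\]

Trade $\tau$ for $\eta=\tau\sinh v/(1-\tau\cosh v)$. Using $\Sigma_+^2=1$,
\[
\tr\,e^{L_B}=\frac2{(1-\delta^2)(1+\chi\eta)},\qquad\det e^{L_B}=\frac{1-\eta^2}{(1-\delta^2)(1+\chi\eta)^2}.
\]
The eigenvalues of $e^{L_B}$ are $(1\pm r)/[(1-\delta^2)(1+\chi\eta)]$, so those of $L_B$ are $-\Lambda\pm\artanh r$. Equation~\eqref{eq:action} becomes
\[
\Phi=2\log\frac\delta2-\log f,\qquad f=\artanh^2r-\Lambda^2,
\]
and $f=\artanh^2\delta$ at $v=0$. Differentiating,
\begin{equation}\label{eq:fprime}
\partial_\eta f=\frac{2\Delta}{T(1-\eta^2)},
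\end{equation}
so stationarity in $\tau$ means $\Delta(\eta)=0$. This proves Eq.~\eqref{eq:transform} for large $\chi$, at a zero of $\Delta$ that tends to $0^+$ as $\chi\to\infty$.

As a check, the term of order $\chi^{-2}$ in Eq.~\eqref{eq:transform} gives $\int w\,d\nu=(\cosh\alpha-1)^2\coth\alpha/\alpha$, with $\alpha=\artanh\delta$. This agrees with Eq.~\eqref{eq:mean} at $p=q=2\alpha$.

\section{The edge of the spectrum and the critical bias}\label{app:edge}

\paragraph{Shape of $\Delta$.}
Differentiating Eq.~\eqref{eq:defs} gives
\begin{equation}\label{eq:Dprime}
(\chi+\eta)^2\,\partial_\eta\Delta=\delta^2(1+\chi\eta)(\chi+\eta)\,\frac{Q-1}{r^2}+(\chi^2-1)\Big(\eta Q-\frac1T\Big).
\end{equation}
Now $(Q-1)/r^2=\frac13+\frac{r^2}5+\cdots$, and $r$, $Q$, $T$ increase with $\eta$. So the right side has a positive $\eta$ derivative, and it tends to $+\infty$ as $\eta\to1$. Thus $\Delta$ starts at $\Delta(0)=-\frac12\log(1-\delta^2)>0$, and either increases, or decreases to a single non-degenerate minimum and then increases.

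For $\chi$ close to $1$, Eq.~\eqref{eq:Dprime} is positive everywhere, so $\Delta>0$. For fixed $\eta>0$ we have $\partial_\chi\Delta<0$, and $\Delta\to-\infty$ as $\chi\to\infty$. Hence there is a unique $\chi_+$ at which $\min\Delta=0$. For $\chi>\chi_+$ the smallest zero $\eta(\chi)$ is simple, hence analytic in $\chi$. It is the only zero that tends to $0$ as $\chi\to\infty$, so it is the one found in appendix~\ref{app:spec}.

\paragraph{The edge.}
By Eq.~\eqref{eq:fprime}, $f(\eta(\chi))>f(0)=\alpha^2-\log^2\cosh\alpha>0$. The right side of Eq.~\eqref{eq:transform} is therefore analytic for $\chi>\chi_+$.

At $\chi_+$ the zero is exactly double and $\partial_\chi\Delta\neq0$, so $\eta(\chi)$ has a square root singularity. This singularity is inherited by
\[
\frac{df}{d\chi}=-\frac{2\Lambda\eta}{1+\chi\eta},
\]
because $\Lambda=\eta QT$ and $\eta/(1+\chi\eta)$ are positive there and have positive $\eta$ derivatives.

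The left side of Eq.~\eqref{eq:transform} is a power series in $1/(\chi^2-1)$ with coefficients of one sign and radius of convergence $1/w_+$. By Pringsheim's theorem, its first singularity as $\chi$ decreases is at $\chi^2-1=w_+$. Hence $w_+=\chi_+^2-1$, and Eq.~\eqref{eq:transform} holds for all $\chi>\chi_+$.

\paragraph{The critical bias.}
Both $Q$ and $-\Lambda$ increase strictly with $\delta$. So do $\Delta$ and therefore $\chi_+$. The condition $w_+>1$ means $\min_\eta\Delta>0$ at $\chi=\sqrt2$. Evaluating the elementary functions \eqref{eq:defs} and \eqref{eq:Dprime} at $\chi=\sqrt2$ gives the following values.
\[
\begin{array}{cc|ccc|cc}
\delta&\eta&Q&T&\Lambda&\Delta&\partial_\eta\Delta\\\hline
0.499&0.55&1.22898&0.90510&0.61234&-0.00054&\\
0.5&0.55&1.22948&0.90510&0.61167&+0.00037&-0.0022\\
0.5&0.56&1.23548&0.90768&0.62762&+0.00038&+0.0050
\end{array}
\]
The first line shows that $w_+<1$ at $\delta=0.499$. At $\delta=0.5$ the minimum lies in $(0.55,0.56)$. By Eq.~\eqref{eq:Dprime}, $\partial_\eta\Delta$ increases as long as it is negative. Hence $\min\Delta>0.00036-0.01\times0.0023>0$, and $w_+>1$. This completes the proof of Theorem~\ref{thm:spec}. \qed

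\section{The hashing bound in QSSEP}\label{app:coh}

Let $H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, and let $s_X=\lim N^{-1}\tr H(G_X)$ be the intensive von Neumann entropy of a region $X$. We show that
\begin{equation}\label{eq:coh}
s_{A\cup B}-s_B\ge\int_A\big[(1-x)H(n_a)+xH(n_b)\big]dx\ge0 .
\end{equation}
Let $X$ be an interval of small length $\ell$ around $x$. By interlacing of eigenvalues, there is a function $0\le\xi_X\le1$ such that, for absolutely continuous $\phi$,
\[
\lim_{N\to\infty}\frac{\tr\,\phi(G)-\tr\,\phi(G_{X^c})}{N\ell}=\phi(n_a)+\int_{n_a}^{n_b}\phi'(\lambda)\,\xi_X(\lambda)\,d\lambda .
\]
Take $\phi(\lambda)=\log(z-\lambda)$ with $z$ large. Switching off $h$ on $X$ in Eq.~\eqref{eq:ab} changes $b$ by $O(\ell)$, so the left side is $\log(z-b(x))+O(\ell)$. By Eq.~\eqref{eq:scalar} this equals $(1-x)\phi(n_a)+x\phi(n_b)+O(\ell)$, uniformly in $x$.

The derivatives of these functions $\phi$ span a dense subspace of $L^1[n_a,n_b]$, and $H'$ is integrable. Therefore
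\[
s_{[0,1]}-s_{X^c}=\ell\,\big[(1-x)H(n_a)+xH(n_b)\big]+o(\ell).
\]
Cut $A$ into such intervals. The chain rule and strong subadditivity give $s_{A\cup B}-s_B\ge\sum_X(s_{[0,1]}-s_{X^c})$, and Eq.~\eqref{eq:coh} follows as $\ell\to0$.

\end{document}
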